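\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{notation}[definition]{Notation}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{main}[definition]{Main Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\nc}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\hX}{\widehat{X}}
\DeclareMathOperator{\tp}{top}

\begin{document}
\title{The Magnus property for amalgamated products of free groups over maximal cyclic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
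\maketitle

\begin{abstract}
The 1930 paper in which Wilhelm Magnus proved the Freiheitssatz contains a second theorem: two elements of a free group with the same normal closure are conjugate up to inversion. In 2008, O.~Bogopolski and K.~Sviridov asked whether this \emph{Magnus property} is shared by every amalgamated product $G=A\ast_U B$ of free groups in which $U$ is a maximal cyclic subgroup of both factors. We prove that it is, and we show that maximality in one factor is not enough. We also prove that $G/\nc{r}$ is locally indicable and has an aspherical two-relator presentation whenever $r\neq 1$ is not a proper power. Both results are obtained for a class of graphs of groups whose vertex groups are free products of locally indicable groups.
\end{abstract}

\section{Introduction}

We write $\nc{r}_G$, or just $\nc{r}$, for the normal closure of an element $r$ of a group $G$, and $r\sim s$ if $r$ and $s$ are conjugate. The group $G$ has the \emph{Magnus property} if $\nc{r}=\nc{s}$ implies $r\sim s^{\pm1}$ for all $r,s\in G$. It is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\mathbb{Z}$.

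The paper \cite{Mag30} of W.~Magnus contains two theorems about normal closures in a free group. The first is the Freiheitssatz. The second, which is deduced from it, says that free groups have the Magnus property. Both have since been carried over to other groups.

One direction leads to free products. The Freiheitssatz for free products of locally indicable groups is due to S.~Brodskii, J.~Howie and H.~Short, and M.~Edjvet proved the matching version of the second theorem (see Theorems~\ref{thmHowie} and~\ref{thmEdjvet}).

Another direction leads to amalgamated products. O.~Bogopolski \cite{Bog05} and J.~Howie \cite{How04} proved the Magnus property for the fundamental groups of closed orientable surfaces. O.~Bogopolski and K.~Sviridov \cite{BS08} treated the groups $\langle a,b,y_1,\dots,y_n\mid [a,b]w\rangle$ in which $w$ is a product of two non-trivial words in disjoint sets of letters $y_i$. C.~Feldkamp allowed any non-trivial word $w$ in the $y_i$ \cite{Fel17}, and later also locally indicable coefficients \cite{Fel20}. These proofs depend on the surface or on the commutator $[a,b]$. Some restriction is certainly needed, since the Magnus property fails for some torsion-free hyperbolic one-relator groups \cite{Bog05} and, by L.~Louder and N.~Touikan \cite{LT18}, for some limit groups.

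Problem~(1) of \cite{BS08} asks whether every amalgamated product of two free groups over a subgroup that is maximal cyclic in both of them has the Magnus property. For these groups C.~Feldkamp \cite{Fel21} proved the Freiheitssatz, extending results of J.~Howie and M.~Saeed \cite{HS09}: if $r$ is not conjugate into a factor, then both factors embed into the quotient by $\nc{r}$. This shows that such an $r$ cannot have the same normal closure as an element of a factor. It does not compare two elements neither of which is conjugate into a factor. We solve the problem completely.

\begin{main}\label{main}
Let $G=A\ast_U B$, where $A$ and $B$ are free groups and $U$ is a maximal cyclic subgroup of both. Then $G$ has the Magnus property.
\end{main}

It is not enough to assume that $U$ is maximal in one factor, whatever its index in a maximal cyclic subgroup of the other.

\begin{example}\label{exsharp}
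Let $p\geqslant2$, let $A=\langle x\rangle$ be infinite cyclic and let $B$ be free on $a,g$. Put $b:=g^{-1}ag$, $c:=b^{-p}a^p$ and
\[
v\ :=\ a^p\,cgc^{-1}\ =\ a^pg^{-1}a^{-p}ga^pga^{-p}g^{-1}a^pg .
\]
The exponent sum of $g$ in $v$ is $1$, so $\langle v\rangle$ is maximal cyclic in $B$. In $G:=A\ast_{x^p=v}B$ consider $r:=xa^{-1}$ and $s:=xb^{-1}$. Since $cg=(a^pg)^{-1}g(a^pg)$, both
\[
a^{-p}v=cgc^{-1}\qquad\text{and}\qquad b^{-p}v=c(cg)c^{-1}
\]
are conjugates of $g$. Hence each of the relations $r=1$ and $s=1$ implies $g=1$ and $x=a=b$. So $\nc{r}=\nc{s}$.

The homomorphism $G\to\mathbb{Z}$ with $x\mapsto1$, $a\mapsto0$, $g\mapsto p$ sends both $r$ and $s$ to $1$, so $r\not\sim s^{-1}$. If $r\sim s$, then the conjugacy theorem for amalgamated products \cite[Theorem IV.2.8]{LS77} gives $s=v^jrv^{-j}$, that is $b=v^jav^{-j}$, for some $j$. Then $gv^j\in\langle a\rangle$. This forces $j=-1$ and $v\in\langle a\rangle g$, which is false.
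\end{example}

Main Theorem~\ref{main} contains the results of \cite{Bog05,How04,BS08} on closed surfaces of orientable genus at least $2$ or non-orientable genus at least $4$, and the main theorem of \cite{BS08}. It applies to every double of a free group along a maximal cyclic subgroup. It does not contain the case of \cite{Fel17} in which $w$ is a proper power; by Example~\ref{exsharp}, that case does not extend to arbitrary words in place of $[a,b]$.

The same method describes all one-relator quotients of $G$ by elements that are not proper powers. For orientable surface groups, results of this kind are due to J.~Hempel \cite{Hem90} and J.~Howie \cite{How04}.

\begin{theorem}\label{thmtworel}
Let $G=\langle\mathcal{A},\mathcal{B}\mid u=v\rangle$, where $u$ and $v$ are non-trivial elements of the free groups on the disjoint sets $\mathcal{A}$ and $\mathcal{B}$, and neither is a proper power. Let $r$ be a word representing a non-trivial element of $G$ that is not a proper power. Then $G/\nc{r}$ is locally indicable, and the $2$-complex of the presentation $\langle\mathcal{A},\mathcal{B}\mid uv^{-1},r\rangle$ is aspherical.
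\end{theorem}

We prove both theorems for \emph{staggered graphs of groups} (see Definition~\ref{defgraph} and Theorems~\ref{thmMagnus} and~\ref{thmquot}). These are modelled on the tree-products of \cite{Fel21}, but the graph may have cycles and the vertex groups are free products of arbitrary locally indicable groups. In particular, all tree-products have the Magnus property (see Corollary~\ref{cortree}).

The idea is as follows. We map $G$ onto a locally indicable group $Q$ so that $r$ and $U$ are killed, but one of the two factors loses nothing except the normal closure of $U$. In the corresponding covering space the amalgamation is carried by compact annuli. For each left order of $Q$, these annuli can be collapsed one at a time from the top, and the lifts of $r$ behave like a staggered set of relators in a free product. We then compare $r$ and $s$ with respect to all left orders at once. Comparing the extreme letters of two relators in a covering is the method of \cite{Mag30}. Replacing $\mathbb{Z}$ by an ordered group and removing the highest edge is an idea of J.~Howie \cite{How82,How00}, which also underlies the stackings of L.~Louder and H.~Wilton \cite{LW17}. Our proof does not use the Freiheitssatz of \cite{Fel21}.

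We now collect the results on which the proof rests. An element of a free product is called \emph{cyclically reduced of length at least $2$} if its first and last syllables lie in different factors.

\begin{theorem}[\textbf{one-relator products of locally indicable groups}]\label{thmHowie}
Let $P_1,P_2$ be locally indicable groups, $r\in P_1\ast P_2$ and $H:=(P_1\ast P_2)/\nc{r}$.
\begin{itemize}
\item[(i)] \textup{(\cite{Bro84}, \cite[Theorem 4.3]{How81}, \cite{Sho})} If $r$ is not conjugate into $P_1$, then $P_1$ embeds canonically into $H$.
\end{itemize}
Suppose now that $r$ is cyclically reduced of length at least $2$.
\begin{itemize}
\item[(ii)] \textup{(\cite[Corollary 3.4]{How82}, see also \cite[Theorem C]{GMW26})} No non-empty proper subword of $r$ consisting of whole syllables is trivial in $H$.
\item[(iii)] \textup{(\cite[Theorem 4.2]{How82})} $H$ is locally indicable if and only if it is torsion-free, and this holds if and only if $r$ is not a proper power.
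\item[(iv)] \textup{(\cite{How84}, see also \cite[Theorem A]{GMW26})} If $r$ is not a proper power, then attaching a disc along $r$ to a wedge of a $K(P_1,1)$ and a $K(P_2,1)$ gives an aspherical complex.
\end{itemize}
\end{theorem}

\begin{theorem}[\textbf{see \cite{Edj89}}]\label{thmEdjvet}
Let $P_1,P_2$ be locally indicable groups and let $r,s\in P_1\ast P_2$ be cyclically reduced of length at least $2$. If $\nc{r}=\nc{s}$, then $r\sim s^{\pm1}$.
\end{theorem}

\begin{theorem}[\textbf{see \cite{Bro84,Con59} and \cite[Chapter 9]{CR16}}]\label{thmConrad}
Every locally indicable group has a left order with the following property. For each $x\neq1$ there are convex subgroups $C\trianglelefteq D$ such that $x\in D\setminus C$ and $D/C$ is abelian.
\end{theorem}

\begin{remark}\label{remli}
Local indicability passes to subgroups, extensions and free products. It also passes to direct limits, even if the connecting maps are not injective. Indeed, a non-trivial finitely generated subgroup of the limit is a limit of non-trivial finitely generated subgroups along surjections. Their first Betti numbers are positive and eventually equal to that of the limit.
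\end{remark}

Our complexes need not be connected. We call a complex \emph{aspherical} or \emph{torsion-free} if each component is aspherical or has torsion-free fundamental group. A subcomplex $L$ of $M$ is \emph{$\pi_1$-injective} if every loop in $L$ that is null-homotopic in $M$ is null-homotopic in $L$.

\begin{remark}[\textbf{see \cite{SW79}}]\label{remglue}
We use two standard facts about graphs of spaces.
\begin{itemize}
\item[(i)] Let $M=M_1\cup M_2$ be a union of subcomplexes such that $M_1\cap M_2$ is $\pi_1$-injective in both. Then $M_1$ and $M_2$ are $\pi_1$-injective in $M$. If $M_1$, $M_2$ and $M_1\cap M_2$ are aspherical and torsion-free, then so is $M$.
\item[(ii)] Let $M$ arise from $L$ by attaching $1$-cells, or by attaching annuli whose boundary curves are glued to loops of infinite order in $L$. Then $L$ is $\pi_1$-injective in $M$. If $L$ is aspherical and torsion-free, then so is $M$.
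\end{itemize}
\end{remark}

\section{Staggered graphs of groups}

We start by restating Theorem~\ref{thmEdjvet} for several factors.

\begin{lemma}\label{lemEdjvet}
Let $F$ be a free product of finitely many locally indicable groups and let $r,s\in F$ have the same normal closure. Then either $r\sim s^{\pm1}$, or $r$ and $s$ are conjugate to elements of one factor that have the same normal closure in that factor.
\end{lemma}

\begin{proof}
Assume $r\neq1$. Let $P$ be a factor that occurs in a shortest conjugate of $r$, and write $F=P\ast P'$. If $r$ is not conjugate into $P$, then $P$ and $P'$ embed into $F/\nc{r}$ by Theorem~\ref{thmHowie}(i). So $s$ is conjugate into neither, and Theorem~\ref{thmEdjvet} applies. If $r$ is conjugate into $P$, then $P$ does not embed into $F/\nc{s}$, so $s$ is conjugate into $P$ as well. Now apply the retraction $F\to P$.
\end{proof}

\begin{definition}[\textbf{staggered families, cf. \cite[Definition 5.1]{Fel21}}]\label{defstag}
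Let $F=V_0\ast V_1\ast\dots\ast V_n$ be a free product of locally indicable groups, where $V_0$ may be trivial. We call the $V_k$ the \emph{factors} of $F$ and put
\[
F_{a,b}\ :=\ V_0\ast V_a\ast V_{a+1}\ast\dots\ast V_b \qquad (a\geqslant 1),
\]
which means $V_0$ if $a>b$. For a cyclically reduced element $w$ of length at least $2$, let $\alpha(w)$ and $\omega(w)$ be the least and the greatest $k\geqslant1$ such that $w$ has a syllable in $V_k$. Put $F(w):=F_{\alpha(w),\omega(w)}$.

A finite family of cyclically reduced elements of length at least $2$ is \emph{staggered} if none of them is a proper power, and they can be enumerated so that both $\alpha$ and $\omega$ are strictly increasing.
\end{definition}

The next lemma is well known (cf. \cite[Section II.5]{LS77} and \cite[Corollary 5.7]{Fel21}). We include the proof because Section~\ref{secemb} follows the same pattern.

\begin{lemma}\label{lemstag}
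Let $(w_e)_{e\in E}$ be a staggered family in $F$, let $k_e\geqslant0$ be integers and let $M:=\nc{w_e^{k_e}\mid e\in E}$.
\begin{itemize}
\item[(i)] $M\cap F_{a,b}$ lies in the normal closure of those $w_e^{k_e}$ for which $a\leqslant\alpha(w_e)$ and $\omega(w_e)\leqslant b$. In particular, $M\cap F(w_e)\subseteq\nc{w_e^{k_e}}$ for each $e$.
\item[(ii)] In $F/M$, the element $w_e$ has order $k_e$ if $k_e>0$, and infinite order if $k_e=0$.
\item[(iii)] If all $k_e$ equal $1$, then $F/M$ is locally indicable.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r_1,\dots,r_m$ be the non-trivial elements $w_e^{k_e}$ in the order of Definition~\ref{defstag}. We prove (i) and (iii) by induction on $m$, the case $m=0$ being clear. Put
\[
\alpha:=\alpha(r_m),\quad \omega:=\omega(r_m),\quad F':=F_{1,\omega-1},\quad H:=F'/\nc{r_1,\dots,r_{m-1}}.
\]
The group $F_{\alpha,\omega-1}$ embeds into $H$ by the induction hypothesis for (i), and into $F_{\alpha,n}/\nc{r_m}$ by Theorem~\ref{thmHowie}(i). So $F/M$ is the amalgamated product of these two groups over $F_{\alpha,\omega-1}$, and $H$ embeds into $F/M$.

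In (i) there is nothing to prove unless $\omega(r_m)>b$ or $\alpha(r_1)<a$. Reversing the order of $V_1,\dots,V_n$ if necessary, we may assume the former. Then $F_{a,b}\leqslant F'$, so $M\cap F_{a,b}\subseteq\nc{r_1,\dots,r_{m-1}}$ and the induction hypothesis applies.

For (iii), let $F'':=V_\omega\ast\dots\ast V_n$. The $F'$-syllables of $r_m\in F'\ast F''$ lie in $F_{\alpha,\omega-1}$, which embeds into $H$. So, after a cyclic permutation, the image of $r_m$ in $H\ast F''$ is cyclically reduced of length at least $2$ and is not a proper power. As $H$ is locally indicable by induction, Theorem~\ref{thmHowie}(iii) applies.

Finally, (ii) follows from (i) and Theorem~\ref{thmHowie}(ii), applied to the splitting of $F$ into $V_{\omega(w_e)}$ and the product of the other factors.
\end{proof}

\begin{definition}[\textbf{staggered graphs of groups}]\label{defgraph}
Let $\Gamma$ be a finite connected graph in which no edge joins a vertex to itself. Multiple edges are allowed. For each vertex $i$, let $F_i$ be a free product of locally indicable groups as in Definition~\ref{defstag}. For each edge $e$ with endpoints $i$ and $j$, let $w_{e,i}\in F_i$ and $w_{e,j}\in F_j$ be given. We call them the \emph{edge-words} of $e$.

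These data form a \emph{staggered graph of groups} if the edge-words at each vertex form a staggered family. The edge group of $e$ is infinite cyclic, and its generator is mapped to $w_{e,i}$ and $w_{e,j}$.

Let $G$ be the fundamental group of this graph of groups. The \emph{factors} of $G$ are the factors of the $F_i$. An element of $G$ is \emph{elliptic} if it is conjugate into some $F_i$, and \emph{hyperbolic} otherwise.
\end{definition}

\begin{example}\label{exoneedge}
A family with a single member satisfies the ordering condition automatically. So $(A_0\ast A_1)\ast_{u=v}(B_0\ast B_1)$ comes from a staggered graph of groups whenever the four factors are locally indicable and $u,v$ are cyclically reduced of length at least $2$ and not proper powers.
\end{example}

From now until the end of Section~\ref{secquot}, $G$ is as in Definition~\ref{defgraph}. We write $\overline{F}_i$ for the quotient of $F_i$ by the normal closure of its edge-words. It is locally indicable by Lemma~\ref{lemstag}(iii).

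\begin{lemma}\label{lemelliptic}
Let $s\in F_j$. For an edge $e$ at $j$, let $k_e$ be the order of $w_{e,j}$ in $F_j/\nc{s}_{F_j}$, or $0$ if this order is infinite. Put $k_e:=0$ for all other edges. Then
\[
\nc{s}_G\cap F_j=\nc{s}_{F_j}\quad\text{and}\quad \nc{s}_G\cap F_i=\nc{w_{e,i}^{k_e}\mid e\text{ an edge at }i}_{F_i}\ \text{ for }i\neq j .
\]
\end{lemma}

\begin{proof}
Divide each vertex group by the normal subgroup on the corresponding right-hand side. By Lemma~\ref{lemstag}(ii), both edge-words of each edge $e$ then generate a copy of $\mathbb{Z}/k_e\mathbb{Z}$. So we obtain a graph of groups. Comparing presentations shows that its fundamental group is $G/\nc{s}_G$, and its vertex groups embed into this group.
\end{proof}

The following lemma provides the quotient on which the whole argument is based.

\begin{lemma}\label{lemQ}
For each $r\in G$ there are a vertex $o$ and an epimorphism $\pi\colon G\to Q$ onto a locally indicable group such that
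\begin{itemize}
\item[(i)] $\pi$ kills $r$ and all edge-words, and
\item[(ii)] for each vertex $i\neq o$, the induced map $\overline{F}_i\to Q$ is injective.
\end{itemize}
If $r$ is conjugate into $F_j$, we can take $o=j$ and $\pi(F_o)=1$.
\end{lemma}

\begin{proof}
The quotient $Q_0$ of $G$ by the normal closure of all edge-words is the free product of the groups $\overline{F}_i$ and finitely many infinite cyclic groups. Let $\bar r$ be the image of $r$ in $Q_0$.

If $\bar r$ is conjugate into one of these free factors, let $Q$ be obtained by killing that factor. If the factor is $\overline{F}_j$, put $o:=j$; if it is one of the additional cyclic groups, choose $o$ arbitrarily. This also proves the last assertion.

Otherwise $\bar r$ is a power of an element $r_0$ that is neither a proper power nor conjugate into one of the free factors. Put $Q:=Q_0/\nc{r_0}$ and choose $o$ arbitrarily. Every $\overline{F}_i$ embeds into $Q$ by Theorem~\ref{thmHowie}(i). Splitting off a free factor that occurs in a shortest conjugate of $r_0$, we see from Theorem~\ref{thmHowie}(iii) that $Q$ is locally indicable.
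\end{proof}

\section{Coverings and admissible orders}\label{seccover}

We realize $G$ by a complex $X$. For each factor $V_k$ of $F_i$ choose a $K(V_k,1)$-complex with a base vertex. Join the base vertex for $V_0$ to the base vertex for each $V_k$, $k\geqslant1$, by a $1$-cell, called a \emph{spoke}. This gives a complex $R_i$ with fundamental group $F_i$, based at the base vertex for $V_0$. We represent each edge-word by a closed path that reads its syllables in turn. For a syllable in $V_k$ with $k\geqslant1$, the path runs along the $k$-th spoke, around a loop, and back.

For each edge $e$ with endpoints $i,j$, add a $1$-cell $t_e$ from the base point of $R_i$ to that of $R_j$, and a $2$-cell attached along $w_{e,i}t_ew_{e,j}^{-1}t_e^{-1}$. These two open cells together form an open annulus. The resulting complex $X$ is aspherical and has fundamental group $G$.

Let $o$ and $\pi\colon G\to Q$ be as in Lemma~\ref{lemQ}, and put $K:=\ker\pi$. Let $\hX\to X$ be the covering with fundamental group $K$. The group $Q$ acts freely on the cells of $\hX$. Since $\pi$ kills the edge-words, the open annuli of $X$ lift homeomorphically.

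\begin{definition}[\textbf{standard subcomplexes}]
The components of the preimages of the complexes $K(V_k,1)$ are the \emph{blocks} of $\hX$. The lifts of the open spokes and of the open annuli are its \emph{spokes} and \emph{annuli}. Each annulus is attached along two closed paths lifting the edge-words, which we call its \emph{circles}. Circles of different annuli are regarded as different. A spoke of $\hX$ is \emph{marked} if it lies over some $R_i$ with $i\neq o$.

A subcomplex of $\hX$ is \emph{standard} if it is a union of blocks, spokes and annuli. We call it \emph{finite} if it consists of finitely many of them. The union of all blocks and spokes is denoted by $Y$.
\end{definition}

Every compact subset of $\hX$ lies in a finite connected standard subcomplex. The two circles of an annulus lie over different vertices of $\Gamma$, so at least one of them crosses a marked spoke.

\begin{definition}[\textbf{admissible orders}]
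Fix a lift $\hat x$ of each spoke $x$ of $X$. Choose
\begin{itemize}
\item a total order of the vertices $i\neq o$,
\item for each $i\neq o$, the increasing or the decreasing order of the spokes of $R_i$ by their index $k$, and
\item a left order of $Q$.
\end{itemize}
The first two choices order the spokes of the $R_i$, $i\neq o$, lexicographically. For marked spokes we put $q\hat x<q'\hat x'$ if $x<x'$, or if $x=x'$ and $q<q'$. Any order of the marked spokes obtained in this way is called \emph{admissible}. It is total and $Q$-invariant.

If $W$ is a finite standard subcomplex or a circle, $\tp(W)$ denotes its greatest marked spoke, and $\tp(W):=-\infty$ if it has none. We write $W_1\preceq W_2$ if $\tp(W_1)\leqslant\tp(W_2)$ for \emph{every} admissible order. The relation $\preceq$ is transitive and $Q$-invariant.
\end{definition}

\begin{lemma}\label{lemcircles}
No circle crosses a marked spoke more than once. For each admissible order, different circles containing marked spokes have different tops.
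\end{lemma}

\begin{proof}
Let $c$ be a lift of $w=w_{e,i}$ with $i\neq o$. Regard $w$ as a cyclic word in the free product of $V_k$ and the product of the other factors of $F_i$. The crossings of the $k$-th spoke correspond to the boundaries between consecutive syllables. If two of them lift to the same spoke, then the subword between them lies in $K\cap F(w)$. By Lemma~\ref{lemQ}(ii) and Lemma~\ref{lemstag}(i), this subword lies in $\nc{w}_{F_i}$. This contradicts Theorem~\ref{thmHowie}(ii).

The top of $c$ lies over the spoke of $R_i$ with index $\omega(w)$ or $\alpha(w)$, according to the direction chosen at $i$. The edge-words at $i$ are staggered, so a circle with the same top is a lift of the same edge-word. It is therefore of the form $qc$. Then $q$ fixes $\tp(c)$, so $q=1$.
\end{proof}

\begin{lemma}\label{lempeel}
Fix an admissible order. Let $W$ be a finite standard subcomplex containing a marked spoke, and let $W'$ be the largest standard subcomplex of $W$ that does not contain $\tp(W)$. Then $W$ deformation retracts onto the union of $W'$ and a single $1$-cell.

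Consequently, every finite standard subcomplex is aspherical. The fundamental group of each of its components is the free product of the fundamental groups of the blocks of that component and finitely many infinite cyclic groups. In particular, it is locally indicable.
\end{lemma}

\begin{proof}
Put $\varepsilon:=\tp(W)$. If a circle of an annulus of $W$ crosses $\varepsilon$, then $\varepsilon$ is its top. By Lemma~\ref{lemcircles} there is at most one such circle, and it crosses $\varepsilon$ exactly once. If there is none, then $W=W'\cup\varepsilon$. If there is one, then $W'$ arises by removing $\varepsilon$ and the annulus of that circle. The $2$-cell of this annulus has $\varepsilon$ as a free face, and collapsing it leaves $W'$ together with the $1$-cell of the annulus.

We repeat this until no marked spoke is left. Then no annulus is left either. So $W$ deformation retracts onto the union of its blocks and finitely many $1$-cells. The fundamental groups of the blocks are subgroups of the factors of $G$.
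\end{proof}

For a single left order, a translate of an interval may lie strictly inside that interval. The next two lemmas show that this cannot happen for all orders at once.

\begin{lemma}\label{lemorder}
Let $E$ be a finite non-empty subset of $Q$ and let $1\neq q\in Q$. Then there is a left order of $Q$ for which $\max qE>\max E$.
\end{lemma}

\begin{proof}
Let $<$ be an order as in Theorem~\ref{thmConrad}. Put $f:=\max E$ and $x:=f^{-1}qf$. If $x>1$, then $qf>f$ and we are done.

Suppose $x<1$, and choose $C\trianglelefteq D$ for $x$ as in Theorem~\ref{thmConrad}. The left cosets of $D$ are intervals. Reversing the order inside each of them gives a new left order $<'$. The $<'$-maximum $f'$ of $E$ still lies in $fD$, say $f'=fd$. Since $D/C$ is abelian, $f'^{-1}qf'=d^{-1}xd$ lies in $xC$. This coset is a $<$-interval that contains $x$ but not $1$. Hence $d^{-1}xd<1$. As $d^{-1}xd\in D$, we get $d^{-1}xd>'1$, that is $qf'>'f'$.
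\end{proof}

\begin{lemma}\label{lemsep}
\begin{itemize}
\item[(i)] Let $W$ be a finite standard subcomplex or a circle, and suppose that it contains a marked spoke. If $qW\preceq W$, then $q=1$.
\item[(ii)] Let $W$ be a finite standard subcomplex that contains an annulus, and let $c$ be a circle of an annulus not contained in $W$. Then $W\not\preceq c$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Make the first two choices in the definition of an admissible order arbitrarily. Let $x$ be the greatest spoke of $X$ that has a marked lift in $W$. If $q\neq1$, then Lemma~\ref{lemorder}, applied to $E:=\{f\in Q\mid f\hat x\subseteq W\}$, gives an admissible order with $\tp(qW)>\tp(W)$.

(ii) Some annulus of $W$ has a circle $c'$ over $R_i$ with $i\neq o$, and $c'\neq c$. It suffices to show $c'\not\preceq c$. If $c$ does not lie over $R_i$, we make $i$ the greatest vertex. If $c$ and $c'$ lift different edge-words $w$ and $w'$ at $i$, then $\omega(w')>\omega(w)$ or $\alpha(w')<\alpha(w)$. We choose the increasing or the decreasing order at $i$ accordingly. If they lift the same edge-word, then $c'=qc$ with $q\neq1$, and (i) applies.
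\end{proof}

\section{Embedding theorems}\label{secemb}

We keep the notation of Section~\ref{seccover}. In this section, $r$ is a hyperbolic element of $G$ that lies in $K$. It may be a proper power.

\begin{definition}[\textbf{carriers}]\label{defcarrier}
Consider the finite connected standard subcomplexes of $\hX$ that contain a loop representing the conjugacy class of $r$ in $K$. Let $Z$ be minimal among them, and let $\rho$ be such a loop in $Z$. We call $(Z,\rho)$ a \emph{carrier} of $r$.
\end{definition}

Since $r$ is hyperbolic, $Z$ contains an annulus and hence a marked spoke. The normal closure $\nc{r}_G$ is the normal closure in $K$ of the loops $q\rho$, $q\in Q$.

\begin{notation}
For $S\subseteq Q$ put $Z_S:=\bigcup_{q\in S}qZ$. If $V$ is a standard subcomplex containing $Z_S$, then $V[S]$ denotes the complex obtained from $V$ by attaching a disc along $q\rho$ for each $q\in S$. We write $V[h]$ for $V[\{h\}]$.
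\end{notation}

\begin{lemma}\label{lemone}
For each admissible order, the subcomplex $Z'$ of Lemma~\ref{lempeel} is $\pi_1$-injective in $Z[1]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lempeel}, there are two possibilities. Either $Z'$ has two components and $\pi_1(Z)$ is the free product of their fundamental groups, or $Z'$ is connected and $\pi_1(Z)=\pi_1(Z')\ast\mathbb{Z}$. All these groups are locally indicable. By the minimality of $Z$, the loop $\rho$ is not conjugate into the fundamental group of a component of $Z'$. So Theorem~\ref{thmHowie}(i) applies.
\end{proof}

The following proposition is the central step. Its second part says that a consequence of $r$ needs only those lifts of $r$ that lie below it in every admissible order.

\begin{proposition}\label{propkey}
Let $S$ be a finite subset of $Q$.
\begin{itemize}
\item[(I)] For each standard subcomplex $V\supseteq Z_S$, the complex $V[S]$ is $\pi_1$-injective in $\hX[S]$.
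\item[(II)] Let $\gamma$ be a loop in a finite standard subcomplex $W$. If $\gamma$ is null-homotopic in $\hX[S]$, then it is null-homotopic in $\hX[S_W]$, where
\[
S_W\ :=\ \{q\in S\mid qZ\preceq W\}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $|S|$. For $S=\emptyset$, part (II) is trivial. For (I), note that $V\cup Y$ arises from $V$ by adding disjoint blocks and attaching $1$-cells. The circles have infinite order in $Y$, because the edge-words have infinite order in the $F_i$. By Remark~\ref{remglue}(ii), they still have infinite order in $V\cup Y$, and the inclusions $V\subseteq V\cup Y\subseteq\hX$ are $\pi_1$-injective.

Now let $S\neq\emptyset$ and assume both parts for all smaller sets.\medskip

\noindent\underline{Step 1.} \emph{Let $W$ be a finite standard subcomplex, and suppose that $\tp(Z_S)>\tp(W)$ for some admissible order. Then there is a proper subset $T\subset S$ such that every loop in $W$ that is null-homotopic in $(W\cup Z_S)[S]$ is null-homotopic in $\hX[T]$.}

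Put $\varepsilon:=\tp(Z_S)$. If $q\in S$ and $\varepsilon\subseteq qZ$, then $\varepsilon=\tp(qZ)=q\tp(Z)$. Since $Q$ acts freely on the spokes, exactly one element $h\in S$ has this property. Put
\[
T:=S\setminus\{h\}\qquad\text{and}\qquad V:=W\cup Z_T\cup hZ' .
\]
The standard subcomplex $V$ does not contain $\varepsilon$, so $V\cap hZ=hZ'$. Therefore
\begin{equation}\label{eqglue}
(W\cup Z_S)[S]\ =\ V[T]\ \cup\ (hZ)[h],\qquad V[T]\ \cap\ (hZ)[h]\ =\ hZ' .
\end{equation}
By Lemma~\ref{lemone}, $hZ'$ is $\pi_1$-injective in $(hZ)[h]$.

It is also $\pi_1$-injective in $V[T]$. Indeed, let $\gamma$ be a loop in $hZ'$ that is null-homotopic in $V[T]$. By Lemma~\ref{lemsep}(i), no $q\in T$ satisfies $qZ\preceq hZ$. So (II) for $T$ shows that $\gamma$ is null-homotopic in $\hX$. By (I) for the empty set, it is null-homotopic in $hZ'$.

By Remark~\ref{remglue}(i), $V[T]$ is $\pi_1$-injective in $(W\cup Z_S)[S]$. Since $W\subseteq V$ and $V[T]\subseteq\hX[T]$, the claim follows.\medskip

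\noindent\underline{Step 2.} \emph{Let $c$ be a circle of an annulus that is not contained in $Z_S$. Then $c$ has infinite order in $(Y\cup Z_S)[S]$.}

Suppose that $c^k$ is null-homotopic there, with $k\neq0$. Let $W$ be the union of the blocks and spokes met by $c$. It has the same marked spokes as $c$. The complex $(Y\cup Z_S)[S]$ arises from $(W\cup Z_S)[S]$ by adding blocks and spokes, so $c^k$ is null-homotopic in $(W\cup Z_S)[S]$.

By Lemma~\ref{lemsep}(ii), we have $qZ\not\preceq W$ for all $q\in S$. In particular, Step~1 applies, and $c^k$ is null-homotopic in $\hX[T]$ for some proper subset $T\subset S$. As $T_W=\emptyset$, part (II) for $T$ shows that $c^k$ is null-homotopic in $\hX$. This is impossible, because the edge-words have infinite order in $G$.\medskip

\noindent\underline{Step 3.} \emph{Proof of \textup{(I)} for $S$.}

The complex $(V\cup Y)[S]$ arises from $(Y\cup Z_S)[S]$ by attaching some of the annuli outside $Z_S$, and $\hX[S]$ arises from $(V\cup Y)[S]$ by attaching the remaining ones. By Step~2 and Remark~\ref{remglue}(ii), all of them are attached along loops of infinite order. Hence $(V\cup Y)[S]$ is $\pi_1$-injective in $\hX[S]$. It arises from $V[S]$ by adding blocks and spokes, so $V[S]$ is $\pi_1$-injective as well.\medskip

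\noindent\underline{Step 4.} \emph{Proof of \textup{(II)} for $S$.}

We may assume $S_W\neq S$. Then $\tp(Z_S)>\tp(W)$ for some admissible order. By Step~3, $\gamma$ is null-homotopic in $(W\cup Z_S)[S]$. By Step~1, it is null-homotopic in $\hX[T]$ for a proper subset $T\subset S$. By (II) for $T$, it is null-homotopic in $\hX[T_W]$, and $T_W\subseteq S_W$.
\end{proof}

\begin{corollary}\label{corroot}
The group $F_o$ embeds canonically into $G/\nc{r}$.
\end{corollary}

\begin{proof}
An element of $F_o\cap\nc{r}$ lies in $K$. So it lifts to a loop in a finite standard subcomplex $W$ without marked spokes. This loop is null-homotopic in $\hX[S]$ for some finite $S$. Since $Z$ has a marked spoke, $S_W=\emptyset$. By Proposition~\ref{propkey}(II), the element is trivial.
\end{proof}

\section{Magnus theorem for staggered graphs of groups}

We can now determine all pairs of elements of $G$ with the same normal closure.

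\begin{theorem}[\textbf{Magnus theorem for staggered graphs of groups}]\label{thmMagnus}
Let $G$ be the fundamental group of a staggered graph of groups, and let $r,s\in G$ satisfy $\nc{r}_G=\nc{s}_G$. Then either $r\sim s^{\pm1}$, or $r$ and $s$ are conjugate to elements of one factor of $G$ that have the same normal closure in that factor.
\end{theorem}

\begin{proof}
We may assume that $r$ and $s$ are non-trivial. Put $N:=\nc{r}_G$.\medskip

\noindent\underline{Case 1.} Both elements are hyperbolic.

Choose $o$ and $\pi$ for $r$ as in Lemma~\ref{lemQ}. Then $s\in N\leqslant K$, so Section~\ref{secemb} applies to both $r$ and $s$. Let $(Z,\rho)$ and $(Z^*,\sigma)$ be carriers of $r$ and $s$.

The loop $\sigma$ lies in the normal closure in $K$ of the loops $q\rho$, where $q$ runs through some finite set $S$. By Proposition~\ref{propkey}(II), we may assume that $qZ\preceq Z^*$ for all $q\in S$. In the same way, $\rho$ lies in the normal closure of loops $p\sigma$, $p\in S^*$, where $pZ^*\preceq Z$ for all $p\in S^*$. Neither $S$ nor $S^*$ is empty, since $r,s\neq1$. For all $p\in S^*$ and $q\in S$ we get
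\[
pqZ\ \preceq\ pZ^*\ \preceq\ Z,
\]
and hence $pq=1$ by Lemma~\ref{lemsep}(i). So $S=\{q\}$ and $S^*=\{q^{-1}\}$ for a single element $q$. Translating the statement about $\rho$ by $q$, we see that $\sigma$ and $q\rho$ have the same normal closure in $K$.

By compactness, they already have the same normal closure in $\pi_1(W)$ for some finite connected standard subcomplex $W$. By Lemma~\ref{lempeel}, this group is a free product of fundamental groups of blocks and infinite cyclic groups. As $r$ is hyperbolic, $q\rho$ is not conjugate into the fundamental group of a block. The group $\mathbb{Z}$ has the Magnus property, so Lemma~\ref{lemEdjvet} shows that $\sigma$ is freely homotopic to $(q\rho)^{\pm1}$. Projecting to $X$ gives $r\sim s^{\pm1}$.\medskip

\noindent\underline{Case 2.} Exactly one element is hyperbolic.

Say $s$ is hyperbolic and $r\in F_j$. Choose $\pi$ for $r$ with $o=j$. Then $s\in K$, and Corollary~\ref{corroot} for $s$ gives $F_j\cap N=1$. This contradicts $r\neq1$.\medskip

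\noindent\underline{Case 3.} Both elements are elliptic.

Say $r\in F_i$ and $s\in F_j$. Suppose first that $i\neq j$. Applying Lemma~\ref{lemelliptic} to $r$ and to $s$, we get
\[
\nc{r}_{F_i}\ =\ N\cap F_i\ =\ \nc{w_{e,i}^{k_e}\mid e\text{ an edge at }i}_{F_i},
\]
where $k_e=0$ unless $e$ joins $i$ and $j$. As $r\neq1$, there is an edge $e$ with $k_e\neq0$. Put $w:=w_{e,i}$. The free factor $F_i(w)$ of $F_i$ does not embed into $F_i/\nc{r}$. By Theorem~\ref{thmHowie}(i), we may therefore assume $r\in F_i(w)$. Then $r\in\nc{w^{k_e}}_{F_i}$ by Lemma~\ref{lemstag}(i). So $r$ and $w^{k_e}$ have the same normal closure in $F_i$. Since $w^{k_e}$ is not conjugate into a factor, Lemma~\ref{lemEdjvet} gives $r\sim w^{\pm k_e}$. Hence $r$ is conjugate in $G$ to an element of $F_j$.

We may thus assume $i=j$. Then $\nc{r}_{F_j}=N\cap F_j=\nc{s}_{F_j}$ by Lemma~\ref{lemelliptic}, and Lemma~\ref{lemEdjvet} finishes the proof.
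\end{proof}

\begin{corollary}\label{coriff}
The fundamental group of a staggered graph of groups has the Magnus property if and only if all its factors have the Magnus property.
\end{corollary}

\begin{proof}
One implication is immediate from Theorem~\ref{thmMagnus}. Conversely, let $P$ be a factor of $F_i$. A non-trivial element of $P$ is not conjugate in $F_i$ to a power of an edge-word, so it fixes exactly one vertex of the Bass--Serre tree. Hence two elements of $P$ that are conjugate in $G$ are conjugate in $F_i$, and therefore in $P$. Elements with the same normal closure in $P$ also have the same normal closure in $G$. So the Magnus property passes from $G$ to $P$.
\end{proof}

A \emph{tree-product} in the sense of \cite[Definition 2.3]{Fel21} is the fundamental group of a possibly infinite tree of free groups with infinite cyclic edge groups. Its edge-words are not proper powers, and at each vertex their cyclic reductions form a staggered set in the classical sense of \cite[Section II.5]{LS77}.

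\begin{corollary}\label{cortree}
Every tree-product has the Magnus property.
\end{corollary}

\begin{proof}
An equality of two normal closures already holds in the subgroup given by some finite subtree. So we may assume that the tree is finite, and we use induction on the number of edges. Conjugating edge-words does not change the isomorphism type of the group, so we may take them cyclically reduced. At each vertex, let $V_1,\dots,V_n$ be generated by the indexed sets of basis letters that occur in edge-words, and let $V_0$ be generated by the remaining letters.

The only difference from Definition~\ref{defgraph} is that an edge-word $w$ may lie in a single factor $V_k$. In that case, no other edge-word at this vertex involves $V_k$. If $w$ contains two different letters, we split $V_k$ into two consecutive factors that separate them. If $w$ is a single letter, we delete this letter and the edge of $w$. This exhibits the group as a free product of two smaller tree-products or trivial groups. They are locally indicable by \cite[Lemma 2.5]{Fel21}, so Lemma~\ref{lemEdjvet} and the induction hypothesis apply. If no edge-word is of the last kind, we have obtained a staggered graph of groups with free factors, and Corollary~\ref{coriff} applies.
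\end{proof}

\section{One-relator quotients}\label{secquot}

The decomposition \eqref{eqglue} also determines the structure of $G/\nc{r}$.

\begin{theorem}\label{thmquot}
Let $G$ be the fundamental group of a staggered graph of groups, and let $1\neq r\in G$ not be a proper power. Assume that $r$ is not conjugate into a factor of $G$, or that all factors are free. Then $G/\nc{r}$ is locally indicable, and the complex $X_r$ obtained from $X$ by attaching a disc along $r$ is aspherical.
\end{theorem}

\begin{proof}
Choose $o$ and $\pi$ for $r$ as in Lemma~\ref{lemQ}. Attaching discs to $\hX$ along all lifts of $r$ gives a covering $\hX_r$ of $X_r$ with fundamental group $K/\nc{r}_G$. The group $G/\nc{r}$ is an extension of this group by $Q$. By Remark~\ref{remli}, it suffices to write $\hX_r$ as a directed union of connected aspherical subcomplexes with locally indicable fundamental groups.\medskip

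\noindent\underline{Case 1.} The element $r$ is elliptic.

We may assume $r\in F_o$ and $\pi(F_o)=1$. The preimage of $R_o$ then consists of copies of $R_o$, and each of them receives one disc. The complex $R_o$ with this disc is aspherical and has locally indicable fundamental group, by Theorem~\ref{thmHowie}(iii) and (iv). If $F_o$ is free, we apply that theorem to a splitting of $F_o$ along a basis, unless $r$ is conjugate to a basis letter or its inverse, when the claim is obvious.

Let $V$ be a finite connected standard subcomplex that contains every copy of $R_o$ it meets. By repeated use of Lemma~\ref{lempeel}, $V$ deformation retracts onto the union of these copies, some further blocks and finitely many $1$-cells. So $V$ with its discs attached is aspherical and has locally indicable fundamental group. These complexes exhaust $\hX_r$.\medskip

\noindent\underline{Case 2.} The element $r$ is hyperbolic.

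Let $(Z,\rho)$ be a carrier of $r$ and fix an admissible order. We consider the complexes $V[S]$, where $S$ is finite and $V\supseteq Z_S$ is a finite standard subcomplex.

We first show by induction on $|S|$ that $V[S]$ is aspherical and torsion-free. For $S=\emptyset$, this is Lemma~\ref{lempeel}. In the free product decomposition of $\pi_1(Z)$ from the proof of Lemma~\ref{lemone}, the element $\rho$ is not a proper power. Up to conjugation, it either has length at least $2$ or generates the free factor $\mathbb{Z}$. So $Z[1]$ is aspherical and torsion-free by Theorem~\ref{thmHowie}(iii) and (iv). For $S\neq\emptyset$, apply \eqref{eqglue} with $W=\emptyset$. By the induction hypothesis and Remark~\ref{remglue}(i), $Z_S[S]$ is aspherical and torsion-free. The complex $V[S]$ arises from it by adding blocks, spokes and annuli. By Step~2 in the proof of Proposition~\ref{propkey}, the annuli are attached along loops of infinite order. So Remark~\ref{remglue}(ii) proves the claim.

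Next we show that the components of $V[S]$ have locally indicable fundamental groups. We use induction on the number of marked spokes of $V$. If there are none, then $S=\emptyset$ and Lemma~\ref{lempeel} applies. Otherwise put $\varepsilon:=\tp(V)$ and $T:=\{q\in S\mid \varepsilon\not\subseteq qZ\}$. Then $Z_T\subseteq V'$, and $V[T]$ deformation retracts onto the union of $V'[T]$ and one $1$-cell. So the component of $V[T]$ containing $\varepsilon$ has fundamental group $P_1\ast P_2$. Here $P_1$ belongs to a component of $V'[T]$, and $P_2$ either belongs to another component or is infinite cyclic. By induction, all components of $V[T]$ have locally indicable fundamental groups. If $T=S$, we are done.

Otherwise $S=T\cup\{h\}$ for a single $h$, and we have to consider the group $H:=(P_1\ast P_2)/\nc{h\rho}$, which we know to be torsion-free. Suppose that $h\rho$ is freely homotopic in $V[T]$ to a loop $\gamma$ in $V'$. Then $\gamma$ is null-homotopic in $\hX[S]$. Since $hZ\not\preceq V'$, Proposition~\ref{propkey}(II) shows that $\gamma$, and hence $h\rho$, is null-homotopic in $\hX[T]$. By Proposition~\ref{propkey}(II) with $W=hZ$ and Lemma~\ref{lemsep}(i), $h\rho$ is then null-homotopic in $\hX$. This contradicts $r\neq1$.

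So, up to conjugation, $h\rho$ either has length at least $2$ in $P_1\ast P_2$ or is a non-trivial element of the infinite cyclic factor $P_2$. In the first case, $H$ is locally indicable by Theorem~\ref{thmHowie}(iii). In the second case, $H\cong P_1$ because $H$ is torsion-free. The connected complexes $V[S]$ exhaust $\hX_r$, so the proof is complete.
\end{proof}

\section{Proof of the Main Theorem}

We deduce Main Theorem~\ref{main} and Theorem~\ref{thmtworel} from Theorems~\ref{thmMagnus} and~\ref{thmquot}.\medskip

We may assume $U\neq1$. Let $u\in A$ and $v\in B$ be the images of a generator of $U$. The maximality of $U$ means that neither is a proper power. If $u$ or $v$ belongs to a basis of its factor, then $G$ is free. In that case $G$ has the Magnus property by \cite{Mag30}.

Otherwise, fix a basis of $A$. The cyclic reduction of $u$ contains at least two different letters. Let $A_1$ be generated by one of them and $A_0$ by all other basis letters. After replacing the basis by a conjugate, $u$ is cyclically reduced of length at least $2$ in $A=A_0\ast A_1$. We treat $v\in B$ in the same way. By Example~\ref{exoneedge}, $G$ is the fundamental group of a staggered graph of groups with one edge and four free factors. Free groups have the Magnus property, so $G$ has it by Corollary~\ref{coriff}. This proves Main Theorem~\ref{main}.

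For Theorem~\ref{thmtworel}, note that the $2$-complex of $\langle\mathcal{A},\mathcal{B}\mid uv^{-1}\rangle$ is a $K(G,1)$ by Remark~\ref{remglue}(ii). The homotopy type of a $K(G,1)$ with a disc attached along $r$ does not depend on the choice of the $K(G,1)$. If $G$ is free, the assertion is the classical one for one-relator groups, which is contained in Theorem~\ref{thmHowie}(iii) and (iv). Otherwise it follows from Theorem~\ref{thmquot}.\qed

\end{document}
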